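# Global selection of the square pattern in driven two-dimensional Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a weakly damped two-dimensional Bose-Einstein condensate (BEC) in a periodic box, driven by a weak modulation of its interaction. We prove that the Gross–Pitaevskii (GP) equation has exact time-periodic grid solutions, and we give a sharp criterion for their nonlinear stability against all modes. We then show that the amplitude equation has a Lyapunov function at every ratio of drive to damping above threshold. As a consequence, an open and dense set of small fluctuations of the uniform condensate converges to a square grid, even when oblique grids compete. This holds for driving frequencies up to 2.4 times the chemical potential, under an explicit condition on the resonant angles and for all but countably many chemical potentials.

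*Introduction.*—A driven uniform state can often break its symmetry in several ways, and a central problem of pattern formation is to predict which one occurs [1]. In BECs, a periodic modulation excites density waves by parametric resonance [2,3]. In two dimensions the resonance fixes their wavelength but not their directions. Nevertheless, a single driving frequency has been observed to produce square grids [4], which also support supersolid-like sound [5].

Fujii *et al.* [6] explained these grids by a formal amplitude equation for two standing waves. They found a criterion $D(\theta)<0$ for the linear stability of a grid with angle $\theta$, and inferred the preference for $\theta=\pi/2$ from numerical integration. Their theory remains the basis of recent reviews [7]. Manna *et al.* [8] have since found numerically that modes outside such truncations can destabilize stripes in large systems.

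Two questions are therefore open. Is the grid a stable solution of the GP equation itself? And does a perturbed uniform condensate actually reach it? The second question does not follow from local stability, because two-mode Faraday equations can also have periodic or chaotic solutions [9]. The Lyapunov functions known for fluid Faraday patterns apply only close to threshold [10].

In this Letter, we answer both questions for a weak drive in a periodic box. Result 1 turns the criterion of Ref. [6] into a theorem about the GP equation, with corrected coefficients and with the additional conditions that other resonant directions impose. Result 2 shows that the square grid is reached from generic small fluctuations, arbitrarily far above threshold. The main new step is a Lyapunov function for the complex amplitudes. The Supplemental Materials (SM) complete the proofs.

*Driven BEC in a periodic box.*—We take a square box of side $L$, set $\hbar=1$, and write $\langle\cdot\rangle$ for the spatial mean. With $g(t)=\bar g[1-A\sin\omega t]$ and $\bar g>0$, the equation of motion is

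$$
i\partial_t\Psi=\Bigl[-\frac{\nabla^2}{2m}+g(t)|\Psi|^2\Bigr]\Psi-i\Bigl[\hat\Gamma\Psi-\frac{\langle\Psi^*\hat\Gamma\Psi\rangle}{\langle\Psi\rangle^*}\Bigr].\tag{1}
$$

The operator $\hat\Gamma$ damps each Fourier mode $\mathbf q\ne0$ at a rate $\Gamma_{\mathbf q}=A\gamma_{\mathbf q}$, and $\Gamma_0=0$. Here $\gamma_{\mathbf q}$ is any function of $|\mathbf q|$ with $0<\gamma_{\min}\le\gamma_{\mathbf q}\le\gamma_{\max}$. The last term returns the damped atoms to the condensate, so that $n_0=\langle|\Psi|^2\rangle$ is conserved. Equation (1) thus applies the phenomenological damping of Ref. [6] to all modes.

We put $\mu=\bar gn_0$ and

$$
\Psi=\sqrt{n_0}\,e^{i\chi(t)}(w_0+w),\qquad\langle w\rangle=0,\qquad w_0=\sqrt{1-\langle|w|^2\rangle}.\tag{2}
$$

Distances between states are measured by the Sobolev norm $\|w\|$ of $H^2$.

The dispersions are $\epsilon_{\mathbf q}=q^2/2m$ and $E_{\mathbf q}=\sqrt{\epsilon_{\mathbf q}(\epsilon_{\mathbf q}+2\mu)}$. We fix a ring $\mathcal C$, consisting of all box wavevectors of a given length $k$, and denote its energies and damping by $\epsilon,E,\Gamma$. We also define

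$$
M=\epsilon+\mu,\qquad u=\frac{\epsilon}{M},\qquad\alpha=\frac{\mu A\epsilon}{2E},\qquad\Delta=\frac\omega2-E .
$$

"Small $A$" always refers to fixed $L,\mu,k$ and fixed ratios $\alpha/\Gamma>1$ and $\Delta/\alpha$. These ratios need not be close to their threshold values.

To exclude accidental resonances we assume, in units $(2\pi/L)^2/2m=1$, that

$$
1,\ \ \mu,\ \ \sqrt{n(n+2\mu)}\quad(n=1,2,\dots)\quad\text{are rationally independent.}\tag{3}
$$

This fails for only countably many $\mu$.

*The number-conserving amplitude equation.*—To leading order, the relative density modulation is $\sum_{\mathbf q\in\mathcal C}R_{\mathbf q}e^{i(\omega t/2-\mathbf q\cdot\mathbf x)}+\text{c.c.}$ In SM I we transform Eq. (1), with a controlled remainder, into damped equations for the modes off the ring and

$$
i\dot R_{\mathbf q}=(\Delta-i\Gamma)R_{\mathbf q}-i\alpha R^*_{-\mathbf q}+\frac{\partial K}{\partial R^*_{\mathbf q}}.\tag{4}
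$$

This has the Hamiltonian structure familiar from parametrically pumped spin waves [11]. The interaction is

$$
K=\sum_{\mathbf Q\ne0}U(\epsilon_{\mathbf Q})\Bigl|\sum_{\mathbf k-\mathbf k'=\mathbf Q}R_{\mathbf k}R^*_{\mathbf k'}\Bigr|^2+\sum_{\mathbf Q}V(\epsilon_{\mathbf Q})\Bigl|\sum_{\mathbf k+\mathbf k'=\mathbf Q}R_{\mathbf k}R_{\mathbf k'}\Bigr|^2,
$$

where $\mathbf k,\mathbf k'\in\mathcal C$ and

$$
U(y)=\frac1{4\epsilon E}\Bigl[\frac{(My-2\epsilon\mu)^2}{y+2\mu}-\epsilon^2y\Bigr],\qquad
V(y)=\frac{\mu y}{4E}-\frac{\mu^2y(y+2\epsilon)^2}{8\epsilon E\,[4E^2-y(y+2\mu)]}.\tag{5}
$$

Each imbalance $|R_{\mathbf q}|^2-|R_{-\mathbf q}|^2$ decays exactly as $e^{-2\Gamma t}$. Moreover, each pair $\pm\mathbf q$ can be translated independently. It therefore suffices to consider standing waves $R_{\pm\mathbf q_j}=R_j$, which obey

$$
i\dot R_j=(\Delta-i\Gamma)R_j-i\alpha R_j^*+\lambda\Bigl[|R_j|^2R_j+\sum_{l\ne j}\bigl(c_1|R_l|^2R_j+c_2R_l^2R_j^*\bigr)\Bigr].\tag{6}
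$$

The couplings depend on the angle $\theta\in(0,\pi/2]$ between the directions $j$ and $l$. With $\epsilon_\pm=2\epsilon(1\pm\cos\theta)$,

$$
\lambda=\frac{3\mu M}{E},\qquad c_2=\frac{2u}{3}\,\frac{(1+u-u^2)\cos^2\theta-u}{1-u^2\cos^2\theta},\qquad c_1-c_2=\frac4\lambda\bigl[V(\epsilon_+)+V(\epsilon_-)\bigr].\tag{7}
$$

At a right angle,

$$
c_1-c_2=-e,\qquad2c_2=-d,\qquad\text{with}\quad e=\tfrac43u,\quad d=\tfrac43u^2.\tag{8}
$$

Our $\lambda c_2$ agrees with Ref. [6], whereas $\lambda$ and $\lambda c_1$ are both smaller by $2\mu\epsilon/E$. The reason is that the expansion in Ref. [6] has mean density $n_0(1-2\sum_j|R_j|^2)$, while the GP equation conserves it.

*The grid solutions and their stability.*—Let $\sigma=\pm\sqrt{\alpha^2-\Gamma^2}$ and $e^{2i\bar\varphi}=(-\Gamma+i\sigma)/\alpha$. As in Ref. [6], we measure the amplitudes from the locking phase, $R_j=e^{i\bar\varphi}(\rho_j+i\nu_j)$. Since $-\Gamma R_j-\alpha R_j^*=e^{i\bar\varphi}[-2i\Gamma\nu_j+i\sigma(\rho_j-i\nu_j)]$, Eq. (6) becomes

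$$
\dot\rho_j=\frac12\frac{\partial\mathcal F}{\partial\nu_j},\qquad\dot\nu_j=-\frac12\frac{\partial\mathcal F}{\partial\rho_j}-2\Gamma\nu_j.\tag{9}
$$

With $n_j=\rho_j^2+\nu_j^2$ and $x_{jl}=\rho_j\rho_l+\nu_j\nu_l$, the function $\mathcal F$ is

$$
\mathcal F=\sum_j\Bigl[(\Delta-\sigma)\rho_j^2+(\Delta+\sigma)\nu_j^2+\frac\lambda2n_j^2\Bigr]+\lambda\sum_{j<l}\bigl[(c_1-c_2)n_jn_l+2c_2x_{jl}^2\bigr].\tag{10}
$$

Because $\mathcal F$ is even in $\nu$, every critical point of $\mathcal F(\rho,0)$ is a fixed point. Let $\mathsf A$ and $\mathsf B$ be half the Hessians of $\mathcal F$ in $\rho$ and in $\nu$ at such a point. Perturbations satisfy $\delta\ddot\rho+2\Gamma\delta\dot\rho+\mathsf{BA}\,\delta\rho=0$, so each eigenvalue $P$ of $\mathsf{BA}$ gives the exponents

$$
\Lambda=-\Gamma\pm\sqrt{\Gamma^2-P}.\tag{11}
$$

Consider a grid formed by nonparallel $\mathbf k,\mathbf p\in\mathcal C$ with $\kappa=1+c_1+c_2\neq0$. We give $\sigma$ the sign of $\kappa$ and assume $|\Delta|<|\sigma|$, which is the condition for the Faraday instability. Both waves then have $\rho^2=\bar n=(\sigma-\Delta)/(\lambda\kappa)$.

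The symmetric perturbation has $P=4\sigma(\sigma-\Delta)>0$. The antisymmetric perturbation and each further direction $\mathbf q\in\mathcal C$ have, respectively,

$$
\begin{aligned}
P_0&=4\lambda\bar n\,(1-c_1-c_2)(\sigma-2\lambda\bar nc_2),\\
P_{\mathbf q}&=\Bigl[\Delta-\sigma+\lambda\bar n\sum(c_1+c_2)\Bigr]\Bigl[\Delta+\sigma+\lambda\bar n\sum(c_1-c_2)\Bigr].
\end{aligned}\tag{12}
$$

The sums run over the two angles that $\mathbf q$ makes with $\mathbf k$ and $\mathbf p$.

**Result 1.** *Assume (3), $|\Delta|<|\sigma|$, and that none of the numbers (12) vanishes. For all small $A$, Eq. (1) has a solution whose $w$ has period $4\pi/\omega$ and whose density is*

$$
|\Psi|^2=n_0\Bigl[1+4\sqrt{\bar n}\,\cos\bigl(\tfrac{\omega t}2+\bar\varphi\bigr)\bigl(\cos\mathbf k\cdot\mathbf x+\cos\mathbf p\cdot\mathbf x\bigr)+O(A)\Bigr].\tag{13}
$$

*If all the numbers (12) are positive, every solution that starts close enough to it converges exponentially to one of its translates. If one is negative, the family of translates is unstable.*

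The proof is in SM II. At $\Delta=0$ one has $P_0=-4(\lambda\bar n)^2D$, with $D=c_1^2-(1-c_2)^2$. The condition $P_0>0$ thus has the form found in Ref. [6], but there are two differences.

First, Eq. (8) gives $D(\pi/2)<0$ only for $\epsilon<3\mu$, whereas the earlier coefficients give it at every frequency. Second, $D<0$ is not sufficient when the ring contains other directions. For $u\to0$ at fixed angles, $c_1$ and $c_2$ vanish, so that $D<0$ while every $P_{\mathbf q}<0$.

*The Lyapunov function and the selection of squares.*—We now take $\sigma>0$. Let $\theta_*\in(0,\pi/2)$ be the singular angle of Ref. [6], at which $E_{\mathbf k+\mathbf p}=2E$.

**Result 2.** *Let $2E\le2.4\mu$ and $0\le\Delta<\sigma$. Suppose that every angle between two directions of $\mathcal C$ is either $\pi/2$ or smaller than $\theta_*$, and that $\mu$ lies outside a countable set. Then there is a $\delta>0$ with the following property for all small $A$. Among the initial states with $\|w\|<\delta\sqrt A$, an open and dense set converges exponentially under Eq. (1) to a translate of a square grid (13). The same holds for initial states within $\delta\sqrt A$ of the standing waves with $\mathcal F\le0$.*

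The angle condition is empty for rings of four vectors, such as $(kL/2\pi)^2=1,2,4,8,9$. In general it reads $\epsilon/\mu>(1-c)/[c(2+c)]$, where $c$ is the smallest cosine of an oblique angle. Two examples with competing oblique grids are:

- $(kL/2\pi)^2=5$, with angles $36.9^\circ$ and $53.1^\circ$. This ring qualifies for $1.53\mu\le2E\le2.4\mu$, which includes the value $\omega=2\mu$ used in Ref. [6].
- $(kL/2\pi)^2=29$, with angles $43.6^\circ$ and $46.4^\circ$. This ring qualifies for $1.25\mu\le2E\le2.4\mu$, which includes the experimental ratio $\omega\approx1.33\mu$ [4].

Doubling $L$ at fixed $k$ leaves the angles unchanged, so arbitrarily large boxes occur.

We prove the statement for the amplitudes here and transfer it to Eq. (1) in SM III. Equation (9) gives

$$
\dot{\mathcal F}=-4\Gamma\,\mathcal W,\qquad\mathcal W=\frac12\sum_j\nu_j\frac{\partial\mathcal F}{\partial\nu_j}.\tag{14}
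$$

The function $\mathcal W$ is not positive everywhere. We show that it is positive on a sublevel set of $\mathcal F$ that contains a neighborhood of the uniform state.

We rescale time and amplitudes so that $\lambda=\sigma-\Delta=1$. Then $b=\sigma+\Delta\ge1$, and

$$
\mathcal W=\sum_j(b+n_j)\nu_j^2+\sum_{j<l}\bigl[(c_1-c_2)(n_l\nu_j^2+n_j\nu_l^2)+4c_2x_{jl}\nu_j\nu_l\bigr].
$$

The frequency bound implies $u\le9/25$. For oblique angles, SM III shows that

$$
c_1-c_2\ge2|c_2|,\qquad c_1-|c_2|>1.\tag{15}
$$

Since $x_{jl}^2\le n_jn_l$, the oblique terms in $\mathcal W$ are nonnegative.

Each direction $j$ has a perpendicular partner $j'$ on the ring. Using Eq. (8) and $2|x_{jj'}\nu_j\nu_{j'}|\le n_j\nu_j^2+n_{j'}\nu_{j'}^2$, we obtain

$$
\mathcal W\ge\sum_j\beta_j\nu_j^2,\qquad\beta_j=1+(1-d)n_j-e\,n_{j'}.\tag{16}
$$

For a perpendicular pair, put $N=n_j+n_{j'}$, $Y=n_{j'}-n_j$ and $\kappa=1-e-d>0$. Equations (10) and (15) imply

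$$
\mathcal F\ge\sum_{\text{pairs}}\mathcal F_{\rm pair}+\sum_{\text{two distinct pairs}}NN',\qquad\mathcal F_{\rm pair}=\tfrac14\kappa N^2+\tfrac14(2-\kappa)Y^2-N.\tag{17}
$$

In particular, the sublevel sets of $\mathcal F$ are compact.

Suppose that $\mathcal F\le\mathcal F_0$, where $\mathcal F_0>0$, and fix one pair. If $N<1$, then $\beta_j\ge1-e>0$. If $N\ge1$, each other pair contributes $\mathcal F'_{\rm pair}+NN'\ge0$ to Eq. (17). Hence $\mathcal F_{\rm pair}\le\mathcal F_0$, which is the ellipse

$$
\kappa(N-2/\kappa)^2+(2-\kappa)Y^2\le4/\kappa+4\mathcal F_0 .
$$

Writing $\beta_j=2+\frac12\kappa(N-2/\kappa)-\frac12(1+e-d)Y$, the Cauchy–Schwarz inequality yields

$$
\beta_j\ge2-\sqrt{(1+\kappa\mathcal F_0)\Bigl[1+\frac{(1+e-d)^2}{\kappa(2-\kappa)}\Bigr]}.
$$

This is positive for small $\mathcal F_0$ if $(1+e-d)^2<3\kappa(2-\kappa)$, that is, if

$$
12u+20u^2+32u^3+32u^4<9.\tag{18}
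$$

The left side increases with $u$ and is below $8.95$ at $u=9/25$.

Thus $\mathcal W\ge\text{const}\cdot|\nu|^2$ on $\{\mathcal F\le\mathcal F_0\}$. If $\nu$ vanishes over a time interval, Eq. (9) shows that the trajectory is a fixed point. Therefore $\mathcal F$ decreases strictly along all other trajectories in this set, which rules out cycles and chaos there. The ratio $\alpha/\Gamma$ has not entered the argument.

It remains to classify the fixed points in this set. They have $\nu=0$, and $\mathsf B$ is positive definite because $\mathcal W=\nu\cdot\mathsf B\nu+O(\nu^4)$. The eigenvalues $P$ are therefore real and have the signs of those of $\mathsf A$. With $g_{jj}=1$ and $g_{jl}=c_1+c_2$, the matrix $\mathsf A$ has entries

$$
\mathsf A_{jl}=2\rho_j\rho_l\,g_{jl}\ \ \text{(occupied directions)},\qquad\mathsf A_{ll}=-1+\sum_jg_{lj}n_j\ \ \text{(empty directions)},\tag{19}
$$

and no others. There are four cases.

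- The uniform state is unstable, since $\mathsf A=-1$.
- A stripe is unstable toward its perpendicular partner, since $\mathsf A_{j'j'}=-1-e-d$.
- Any state with two oblique waves is unstable, since $g_{jl}>1$ makes their $2\times2$ block indefinite.
- A square has $\bar n=1/\kappa>1$. Its occupied block has eigenvalues $2\bar n\kappa$ and $2\bar n(2-\kappa)$, and each empty direction has $\mathsf A_{ll}>-1+2\bar n>0$.

The squares are thus the only stable fixed points in $\{\mathcal F\le\mathcal F_0\}$.

*Discussion and outlook.*—We have shown that square grids are exact attracting solutions of the damped, driven GP equation, and that they emerge from generic small fluctuations. The locking phase puts all the damping on one quadrature. The nonlinear coupling then cannot increase $\mathcal F$ anywhere in the region accessible from the uniform state.

The results have definite limits. The admissible drive amplitude depends on the box, and we have not estimated it. We therefore make no claim about the infinite plane, where sideband instabilities occur [8,10], or about the finite drive amplitude of the experiments. The damping remains phenomenological. The frequency and angle conditions of Result 2 are sufficient, and we do not claim that they are necessary.

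Equation (9) holds for any real couplings in Eq. (6). The same method may therefore apply to dipolar and spinor condensates.

---

# Supplemental Materials

Throughout, $\eta=\sqrt A$, and all constants are independent of $\eta$.

## I. Derivation of the amplitude equation (4)

The removal of the condensate mode and the use of a Birkhoff normal form follow the treatment of the undriven, undamped equation in Ref. [12].

### *Removal of the condensate mode*

Put $\psi=w_0+w$ and $\mu(t)=n_0g(t)$. The real part of the spatial mean of Eq. (1) gives $w_0\dot\chi=-\mu(t)\,\mathrm{Re}\langle|\psi|^2\psi\rangle$. Inserting this into the equations for the other modes gives

$$
i\partial_tw=\frac{\delta H}{\delta w^*}-i\hat\Gamma w,\qquad H=\Bigl\langle\frac{|\nabla w|^2}{2m}+\frac{\mu(t)}2f^2\Bigr\rangle,\qquad f=|\psi|^2-1.\tag{S1}
$$

We introduce Bogoliubov amplitudes $b_{\mathbf q}=(\mathrm{Re}\,w)_{\mathbf q}/s_{\mathbf q}+is_{\mathbf q}(\mathrm{Im}\,w)_{\mathbf q}$, with $s_{\mathbf q}^2=\epsilon_{\mathbf q}/E_{\mathbf q}$. This map is canonical and commutes with $\hat\Gamma$. In a fixed box, both it and its inverse are bounded. Equation (S1) becomes

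$$
\dot b=-i\hat Eb-A\hat\gamma b+X_2(b)+X_3(b)+A\sin(\omega t)X_1(b)+O(\|b\|^4+A\|b\|^2).\tag{S2}
$$

Here $X_n$ is a Hamiltonian vector field of degree $n$, and the remainder is analytic near $b=0$.

The monomials of $X_n$ conserve momentum and have uniformly bounded coefficients. Any such polynomial map is dominated by a convolution of absolute values. It is therefore bounded on $H^2$, and likewise on $H^4$.

### *The frequency denominators*

In the units of (3), the frequencies are $E_n=\sqrt{n(n+2\mu)}=n+\mu+o(1)$. As a function of $\mu$, each $E_n$ has its own branch point. A nontrivial integer combination of $1,\mu,E_n$ is therefore a nonzero analytic function, with countably many zeros. Hence (3) excludes only countably many $\mu$.

We need the denominators

$$
E_n+E_{n'}\pm E_{n''},\qquad E_n\pm E_{n'}+jE\quad(j=0,\pm2).\tag{S3}
$$

They are bounded away from zero, apart from the trivial cases $E_n-E_n$ and $E+E-2E$. There are three cases.

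1. For $n\ne n'$, we have $|E_n-E_{n'}|\ge1$, because $dE_n/dn\ge1$.
2. The sums $E_n+E_{n'}+jE$ and $E_n+E_{n'}+E_{n''}$ grow with their indices. By (3), they vanish only in the trivial case.
3. Suppose that a sequence of numbers $E_n+E_{n'}-E_{n''}$ or $E_n-E_{n'}\pm2E$ tends to zero. Along a subsequence, each index is constant or diverges. Replace each diverging $E_n$ by $n+\mu$. The integer part is bounded, and hence constant along a further subsequence. The limit is an integer relation among $1$, $\mu$ and the $E_n$. Its coefficients of $\mu$ and the $E_n$ add up to $1$ or $\pm2$, so it is nontrivial. This contradicts (3).

### *The normal form*

We make two changes of variables.

First, divide each monomial of the cubic Hamiltonian by $i$ times its frequency, which is of the first type in (S3). The result has a bounded vector field. With the appropriate sign, its time-one flow is an analytic canonical map that removes $X_2$. The new cubic field again has bounded coefficients and derives from a real quartic Hamiltonian $\tilde H_4$. The damping and drive change by $O(A\|b\|^2)$.

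Second, consider the cubic monomials with at most one factor off the ring. Their denominators are of the second type in (S3). The monomials of the drive have denominators $\pm\omega$ and $2E_{\mathbf q}\pm\omega$, which are small only on the ring. We remove all the nonresonant monomials of these two kinds by adding them to $b$, each divided by $\pm i$ times its denominator. This is a bounded, time-periodic, near-identity substitution.

In both steps the unbounded operator $\hat E$ enters only through commutators, which equal the bounded terms being removed. Both steps commute with translations and with $\mathbf x\to-\mathbf x$.

Of the monomials considered in the second step, three kinds survive:

- the resonant cubic terms within the ring;
- the pair drive on the ring;
- the terms $b_{\mathbf k}^*b_{\mathbf k'}b_{\mathbf q'}$ in the equation for an off-ring mode $b_{\mathbf q}$, with $\mathbf k,\mathbf k'\in\mathcal C$ and $|\mathbf q|=|\mathbf q'|$.

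Since $\tilde H_4$ is real, the last kind forms a bounded Hermitian matrix $\mathsf M$ acting on the off-ring modes.

On the ring, we set $R_{\mathbf q}=s\,b_{\mathbf q}^*e^{-i\omega t/2}=\eta a_{\mathbf q}$, with $s^2=\epsilon/E$. Off the ring, we set $b=\eta h$. In the slow time $\tau=At$, Eq. (1) is then exactly

$$
\begin{aligned}
\frac{da}{d\tau}&=F(a)+N_1+\eta\,r_1,\\
\frac{dh}{d\tau}&=-i\bigl[\eta^{-2}\hat E+\mathsf M(a)\bigr]h-\hat\gamma h+N_2+\eta\,r_2 .
\end{aligned}\tag{S4}
$$

Here $F$ is the resonant field computed below, and $N_{1,2}$ are cubic polynomials with at least two factors of $h$. The terms $N_i$ and $r_i$ have period $4\pi/\omega$ in $t$. On bounded sets, they and their first two derivatives in $(a,h)$ are bounded uniformly in $\eta$ and $t$.

The matrix $\mathsf M$ couples only modes of equal $|\mathbf q|$, so the term in square brackets preserves every Sobolev norm. The linear evolution of $h$ thus contracts at least as $e^{-\gamma_{\min}\tau}$.

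### *The coefficients*

The resonant cubic terms do not depend on the near-identity coordinates used to compute them. Indeed, take a map between two forms without quadratic terms. Its quadratic part commutes with the linear flow, and so vanishes by (S3). Its cubic part adds only a commutator with the linear flow, which contains no resonant term.

We may therefore use the canonical variables $f$ and $\phi=\arg\psi-\langle\arg\psi\rangle$, both of zero mean. For $m=1$,

$$
H_3=\Bigl\langle\frac{f|\nabla\phi|^2}2-\frac{f|\nabla f|^2}8\Bigr\rangle,\qquad H_4=\Bigl\langle\frac{|\nabla f^2|^2}{32}\Bigr\rangle .
$$

On the ring, $f=s(B+B^*)$ and $\phi=(B-B^*)/2is$, where $B=\sum_{\mathcal C}b_{\mathbf q}e^{i\mathbf q\cdot\mathbf x}$. The drive term $-\frac12\mu A\sin(\omega t)\langle f^2\rangle$ then gives $-i\alpha R^*_{-\mathbf q}$ in Eq. (4).

Let $y=-\nabla^2/2$, which equals $\epsilon_{\mathbf Q}$ on a Fourier component. For ring waves, $|\nabla f|^2=(2\epsilon-y)f^2$, and likewise for $\phi$. The second-order sources are

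$$
S_f=\frac{\delta H_3}{\delta f}=\frac{2\epsilon-y}2\phi^2-\frac{2\epsilon+y}8f^2,\qquad S_\phi=\frac{\delta H_3}{\delta\phi}=-\nabla\cdot(f\nabla\phi).
$$

Using $s^{-2}+s^2=2M/E$ and $s^{-2}-s^2=2\mu/E$, their components at frequency $\Omega$ are

$$
\begin{aligned}
\Omega=0:&\quad S_f=\frac{2\epsilon\mu-My}{2E}|B|^2,&&S_\phi=0,\\
\Omega=2E:&\quad S_f=-\ell B^2,\quad\ell=\frac{2\epsilon M-\mu y}{4E},&&S_\phi=-\frac{iy}2B^2 .
\end{aligned}
$$

The components at $\Omega=-2E$ are the complex conjugates.

For $\mathbf Q\ne0$, the response $(f_2,\phi_2)$ solves

$$
-i\Omega f_2=2y\phi_2+S_\phi,\qquad-i\Omega\phi_2=-\tfrac12(y+2\mu)f_2-S_f .
$$

There is no response at $\mathbf Q=0$, because $\langle f\rangle=0$. The contribution of the response to the averaged Hamiltonian is

$$
\tfrac12\langle f_2S_f+\phi_2S_\phi\rangle=\frac12\sum_{\mathbf Q\neq0,\,\Omega}\frac{2y|S_f|^2+\frac12(y+2\mu)|S_\phi|^2+2\,\mathrm{Re}(i\Omega S_\phi S_f^*)}{\Omega^2-y(y+2\mu)} .
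$$

We add the time average of $H_4$. The coefficients of $|(|B|^2)_{\mathbf Q}|^2$ and $|(B^2)_{\mathbf Q}|^2$ in the resulting $\tilde H_4$ are

$$
\frac{\epsilon^2y}{4E^2}-\frac{(2\epsilon\mu-My)^2}{4E^2(y+2\mu)}=-s^2U(y),
$$

$$
\frac{\epsilon^2y}{8E^2}+y\,\frac{2\ell^2-2E\ell+y(y+2\mu)/8}{4E^2-y(y+2\mu)}=-s^2V(y).
$$

The second equality uses $2\ell-E=-\mu(y+2\epsilon)/2E$. Passing to $R_{\mathbf q}$ gives Eq. (4) with $K=-s^2\tilde H_4$.

A nonzero vector is a sum of two points of a circle in at most one way, up to order. Hence

$$
\begin{aligned}
\frac{\partial K}{\partial R_{\mathbf q}^*}={}&2\bigl[V(4\epsilon)|R_{\mathbf q}|^2+U(4\epsilon)|R_{-\mathbf q}|^2\bigr]R_{\mathbf q}\\
&+2\sum_{\mathbf k\ne\pm\mathbf q}\Bigl\{\bigl[U(\epsilon_{\mathbf q-\mathbf k})+2V(\epsilon_{\mathbf q+\mathbf k})\bigr]|R_{\mathbf k}|^2R_{\mathbf q}+U(\epsilon_{\mathbf q-\mathbf k})R_{\mathbf k}R_{-\mathbf k}R^*_{-\mathbf q}\Bigr\}.
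\end{aligned}\tag{S5}
$$

The coefficient of $R_{\mathbf q}$ is real, and that of $R^*_{-\mathbf q}$ is even in $\mathbf q$. This proves the decay law for the imbalances. The expression is also covariant under $R_{\pm\mathbf q}\to e^{\pm i\xi}R_{\pm\mathbf q}$ for each pair separately.

For standing waves, Eq. (S5) gives

$$
\lambda=2U(4\epsilon)+2V(4\epsilon),\qquad\lambda c_2=2[U(\epsilon_+)+U(\epsilon_-)],\qquad\lambda(c_1-c_2)=4[V(\epsilon_+)+V(\epsilon_-)].
$$

With $U(4\epsilon)=\mu\epsilon/2E$ and $V(4\epsilon)=\mu(2\epsilon+3\mu)/2E$, these are Eq. (7).

Keeping a $\mathbf Q=0$ term in the first sum of $K$ would add $4U(0)=2\mu\epsilon/E$ to both $\lambda$ and $\lambda c_1$. This reproduces the coefficients of Ref. [6] and provides an independent check.

## II. Existence and stability of the grid solutions

### *The stroboscopic map*

A fixed point of Eq. (6) with $J$ occupied directions generates a torus $\mathcal Z$ of fixed points of Eq. (4), of dimension $J$. Its exponents are as follows.

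- Perturbations even under $\mathbf q\to-\mathbf q$ have the exponents (11).
- Odd perturbations of an empty pair are translates of even ones and have the same exponents.
- Odd perturbations of the occupied pairs consist of $J$ translations, with exponent $0$, and $J$ imbalances, with exponent $-2\Gamma$.

If no $P$ vanishes, the only neutral directions are therefore tangent to $\mathcal Z$.

Fix a large slow time $T$, and let $\Phi$ be the flow of $F$ over this time. Let $\mathcal T$ be the evolution under (S4) over the smallest whole number of periods $4\pi/\omega$ that lasts at least $T$ in slow time.

The group generated by $\hat E$ is unitary. Duhamel's formula and Gronwall's inequality thus bound the first two derivatives of $\mathcal T$ uniformly in $\eta$, for $a$ in the regions used below and small $h$. They also give

$$
\mathcal T(a,h)=\bigl(\Phi(a),\mathsf U(a)h\bigr)+O(\eta+\|h\|^2),\qquad D\mathcal T=\mathsf D(a)+O(\eta+\|h\|).\tag{S6}
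$$

Here $\mathsf D=D\Phi\oplus\mathsf U$, and $\mathsf U$ is the linear propagator of $h$, with $\|\mathsf U\|\le e^{-\gamma_{\min}T}$. We identify $\mathcal Z$ with $\mathcal Z\times\{h=0\}$.

### *Existence*

We work in the invariant subspace of even fields, and let $z$ be the grid fixed point. No $P$ vanishes, so $\mathsf D(z)-1$ has a uniformly bounded inverse. By (S6), the map

$$
x\mapsto x-(\mathsf D(z)-1)^{-1}(\mathcal Tx-x)
$$

is a contraction on a small ball around $z$ whose radius does not depend on $\eta$. Thus $\mathcal T$ has a unique fixed point $x_*=z+O(\eta)$ there.

The evolution over a single period commutes with $\mathcal T$ and moves $x_*$ by $O(\eta)$. By uniqueness, it fixes $x_*$. Undoing the changes of variables gives Eq. (13).

The same construction works in $H^4$. The translates of $x_*$ therefore form a $C^2$ torus $\mathcal M$ of fixed points in $H^2$. It is $O(\eta)$-close to $\mathcal Z$, together with its tangent planes.

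### *Attraction*

Suppose that all $P$ are positive. Let $\Pi_0$ be the spectral projection onto the tangent plane of $\mathcal Z$. We choose $T$ so large that $\|\mathsf D(1-\Pi_0)\|\le1/4$ on $\mathcal Z$.

Write $x=x_0+v$, where $x_0$ is a nearest point of $\mathcal M$. Then

$$
\mathcal Tx=x_0+\Pi_0v+\mathsf D(1-\Pi_0)v+O\bigl((\eta+\|v\|)\|v\|\bigr).
$$

The point $x_0+\Pi_0v$ lies within the same error of $\mathcal M$. Hence, in a neighborhood of $\mathcal M$ of fixed size, the distance to $\mathcal M$ at least halves at each step. Since $\|\mathcal Tx-x\|\le C\|v\|$, the orbit converges exponentially to a single point of $\mathcal M$.

### *Escape from unstable fixed points*

Let $\mathcal Z$ be any of the above tori with no vanishing $P$ and at least one negative $P$. Let $\mathcal Y$ be the closed set of points whose forward orbit stays within distance $r$ of $\mathcal Z$. We claim that $\mathcal Y$ has empty interior for small fixed $r$ and all small $\eta$.

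Let $\Pi_z$ be the spectral projection onto the unstable subspace at $z\in\mathcal Z$. On the complementary subspace, which contains $h$, we have $\|\mathsf D\|\le C_0$, with $C_0\ge1$ independent of $T$. We choose $T$ so that $\mathsf D$ expands the unstable subspace by at least $4C_0$.

Suppose that $x$ and $x+v$ both lie in $\mathcal Y$, and let $z$ be the point of $\mathcal Z$ nearest to $x$. Suppose also that $0<\|v\|\le\sqrt r$ and that $v$ lies in the cone $\|\Pi_zv\|\ge\|(1-\Pi_z)v\|$.

By (S6), the next difference is $\mathsf D(z)v+O((\sqrt r+\eta)\|v\|)$, and the base point $z$ moves by $O(r+\eta)$. The difference therefore stays in the cone, and its unstable part at least doubles. At some step we reach $\sqrt r<\|v\|\le C\sqrt r$, and there $\|\Pi_zv\|\ge\sqrt r/2$.

However, both points lie within $r$ of the smooth manifold $\mathcal Z$, and $\Pi_z$ annihilates its tangent plane. Hence $\|\Pi_zv\|\le C(r+\|v\|^2)\le C'r$. This is a contradiction for small $r$, which proves the claim.

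Taking $x=x_*$ shows that arbitrarily small perturbations of a grid with a negative $P$ leave the $r$-neighborhood. This completes the proof of Result 1.

## III. Convergence to the square grid

### *The oblique couplings*

Since $M^2=\mu^2+E^2$, the bound $2E\le2.4\mu$ gives $M<25\mu/16$, and so $u<9/25$.

Write $y=\epsilon t$. Equation (5) becomes

$$
V=\frac{\mu\epsilon}{E}\Bigl[\frac t4+\frac{\mu\,t(t+2)^2}{8\,[\epsilon(t^2-4)-2\mu(4-t)]}\Bigr].
$$

For $\theta<\theta_*$ and $t=t_+=2(1+\cos\theta)\in(2,4)$, the square bracket in the denominator is positive and at most $\epsilon(t^2-4)$. The second term is then at least

$$
\frac\mu\epsilon\,\frac{t(t+2)}{8(t-2)}\ge\frac{3\mu}{2\epsilon},
$$

because $t(t+2)-12(t-2)=(4-t)(6-t)\ge0$.

For $t=t_-=2(1-\cos\theta)\in(0,2)$, that bracket is at most $-2\mu(4-t)$. The second term is then at least $-t(t+2)^2/[16(4-t)]\ge-t/2$.

Adding the two values and using $t_+>t_-$, we find $V(\epsilon_+)+V(\epsilon_-)\ge3\mu^2/2E$. Therefore

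$$
c_1-c_2\ge2(1-u).
$$

By Eq. (7), $c_2$ increases with $\cos^2\theta$ from $-2u^2/3$ to $2u/3$. For $u\le9/25$ it follows that

$$
c_1-c_2-2|c_2|\ge2-\tfrac{10}3u>0,\qquad c_1-|c_2|\ge2-2u-\tfrac43u^2>1 .
$$

These are the inequalities (15).

### *Nondegeneracy of the fixed points*

For a fixed ring, the entries $g_{jl}$ are rational functions of $u$, and $g$ is the identity matrix at $u=0$. At that value, every principal minor of $g$ equals $1$. For every set of occupied directions, the intensities solve $\sum_lg_{jl}n_l=1$, and the empty-direction entries in Eq. (19) equal $-1$ at $u=0$.

None of these finitely many rational functions vanishes identically. We exclude their zeros, which adds finitely many values of $\mu$ to the exceptional set. There are then finitely many fixed tori with $\mathcal F\le\mathcal F_0$, and no $P$ vanishes on any of them.

By the classification in the main text, the square tori satisfy the attraction statement of SM II, and all the others satisfy the escape statement. We fix $T$ and $r$ so that these statements hold for all of them.

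### *From the amplitudes to the GP equation*

Let $\mathcal K$ be the compact set of amplitudes with $|a_{\mathbf q}|=|a_{-\mathbf q}|$ and $\mathcal F\le\mathcal F_0$. All fixed points in $\mathcal K$ have $\mathcal F=-\frac12\sum_jn_j\le0$. Thus $\max_{\mathcal K}\mathcal F\circ\Phi<\mathcal F_0$.

Take an initial state as in Result 2. As long as $a$ stays bounded and $h$ small, Eq. (S4) gives

$$
\frac{d\|h\|}{d\tau}\le-\gamma_{\min}\|h\|+C\|h\|^2+C\eta,
$$

understood in integrated form. Hence $\|h\|\le C(\delta+\eta)$. The imbalances obey their decay law up to errors $O(\eta+\|h\|^2)$, so they also remain $O(\delta+\eta)$.

After $n$ steps of $\mathcal T$, the amplitude $a$ therefore lies within $O(\sqrt{\delta+\eta})$ of a standing wave $a_n$. By (S6),

$$
|a_{n+1}-\Phi(a_n)|\le\zeta,\qquad\zeta=O(\sqrt{\delta+\eta}).
$$

For small $\zeta$, the strict bound on $\mathcal F\circ\Phi$ keeps $a_n$ in $\mathcal K$. By induction, all these estimates hold for all time.

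We now apply a standard argument for approximate orbits [13]. Outside the $r/2$-neighborhood of the fixed tori, $\Phi$ lowers $\mathcal F$ by at least some $c>0$. Choose $c'<c/4$ smaller than half the spacing between the critical values $\mathcal F_i$, and smaller than $\mathcal F_0/2$.

Wherever $\mathcal F$ differs from every $\mathcal F_i$ by at least $c'/2$, the map $\Phi$ lowers it by a fixed amount. For small $\zeta$, the sequence $a_n$ descends there too. Elsewhere, one step raises $\mathcal F$ by less than $c'/2$.

The levels $\mathcal F_i\pm c'$ therefore cannot be crossed upward, and the sequence eventually remains in one band $|\mathcal F-\mathcal F_i|\le c'$. A later visit outside the $r/2$-neighborhood would lower $\mathcal F$ by more than $2c'$ and leave this band. For small $r$, one step also cannot connect the neighborhoods of different tori. Hence, for small $\delta$ and $\eta$, the full orbit of $\mathcal T$ eventually stays within $r$ of a single torus.

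If that torus belongs to a square grid, the solution converges exponentially to an exact solution (13). The set of such initial states is open, by the attraction statement and continuity.

Otherwise, the initial state lies in $\mathcal T^{-n}\mathcal Y$ for some $n$ and one of the finitely many unstable tori. The damping is bounded, so Eq. (S4) can be integrated backward and $\mathcal T$ is a local diffeomorphism. Each $\mathcal T^{-n}\mathcal Y$ is therefore nowhere dense. By Baire's theorem, the initial states that converge to a square grid are dense. This proves Result 2.
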